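\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\gS}{\mathfrak S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Sharp cluster bounds for orthonormal systems]{Sharp cluster bounds for orthonormal systems:\\ Lorentz spaces and negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
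Frank and Sabin bounded the $L^{p/2}$ norm of a density $\sum\nu_j|f_j|^2$, formed from orthonormal functions in a spectral cluster of a compact manifold, by an $\ell^\alpha$ norm of the coefficients. We replace $\ell^\alpha$ by the larger Lorentz space $\ell^{\alpha,p/2}$. The new bound is attained, up to a constant, on every manifold and for every nonnegative sequence. In negative curvature we also find the sharp gain for clusters of logarithmic width, for all $2<p<\infty$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper asks how strongly orthonormal functions of nearly the same frequency can concentrate together. Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $N\ge2$, and put $n=N-1$. Let $P$ be the square root of the nonnegative Laplacian. For $0<\delta\le1$ set
\[
\Pi_{\lambda,\delta}=\one(\lambda\le P<\lambda+\delta),\qquad E_{\lambda,\delta}=\Pi_{\lambda,\delta}L^2(M).
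\]
Given orthonormal $f_1,\dots,f_J\in E_{\lambda,\delta}$ and $\nu\in\mathbb C^J$, we study the density
\[
\rho=\sum_{j=1}^J\nu_j|f_j|^2 .
\]
The critical exponent is $p_*=2(N+1)/(N-1)$, and we put
\[
\big(s(p),\alpha(p)\big)=
\begin{cases}
\big(\frac{N-1}2(\frac12-\frac1p),\ \frac{2p}{p+2}\big),&2\le p\le p_*,\\[3pt]
\big(N(\frac12-\frac1p)-\frac12,\ \frac{p(N-1)}{2N}\big),&p_*\le p\le\infty.
\end{cases}
\]
In both ranges $2s=n/\alpha'$, where $\alpha'$ is the conjugate exponent.

Sogge \cite{So88} proved that $\|f\|_p\le C\lambda^{s(p)}\|f\|_2$ on $E_{\lambda,1}$. Frank and Sabin \cite[Thm.~2]{FS} extended this to
\begin{equation}\label{FS}
\|\rho\|_{p/2}\le C\lambda^{2s(p)}\|\nu\|_{\ell^{\alpha(p)}} .
\end{equation}
They showed that neither exponent can be improved. On $\mathbb S^2$ they also showed that \eqref{FS} with $\nu_j=1$ is sharp for every intermediate number of functions, and they asked about general manifolds.

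For $\delta=1/\log\lambda$ the geometry matters. In nonpositive curvature the squared $L^p$ norm of one function gains a factor $\delta$ when $p>p_*$, by B\'erard \cite{Be} and Hassell--Tacy \cite{HT}. The range $p\le p_*$ is harder. Following work of Blair and Sogge \cite{BS}, Huang and Sogge \cite{HS} obtained the factor $\delta$ for all $p>2$ in negative curvature, and Zhang \cite{Z} extended this to Anosov geodesic flows. For orthonormal systems, the results known to us are limited to $p>p_*$. Ren and Zhang \cite{RZ} treated $p=\infty$. Cuenin, Nguyen and Su \cite{CNS} proved in nonpositive curvature that
\begin{equation}\label{CNS}
\|\rho\|_{p/2}\le C\delta\lambda^{2s(p)}\|\nu\|_{\ell^\beta},\qquad 1\le\beta<\alpha(p),
\end{equation}
for $p>p_*$, and observed that $\beta=\alpha(p)$ is impossible when $p<\infty$.

Our results use the Lorentz norms
\[
\|\nu\|_{\ell^{a,b}}=\Big(\sum_j\frac{(j^{1/a}\nu_j^*)^b}{j}\Big)^{1/b},
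\]
where $\nu^*$ is the decreasing rearrangement of $|\nu|$. Let $2<p<\infty$. On every manifold we prove (Theorem \ref{unit})
\begin{equation}\label{I1}
\|\rho\|_{p/2}\le C\lambda^{2s(p)}\|\nu\|_{\ell^{\alpha(p),p/2}} .
\end{equation}
This is strictly stronger than \eqref{FS}, since $p/2>\alpha(p)$. In negative curvature, for $1/\log\lambda\le\delta\le1$, we prove (Theorem \ref{short})
\begin{align}
\|\rho\|_{p/2}&\le C_\eps\,\delta\,\lambda^{2s(p)}\|\nu\|_{\ell^{\alpha(p),p/2}}&&\text{if }J\le\lambda^{N-1-\eps},\label{I2}\\
\|\rho\|_{p/2}&\le C\,\delta^{1/\alpha(p)'}\lambda^{2s(p)}\|\nu\|_{\ell^{\alpha(p),p/2}}&&\text{for all }J.\label{I3}
\end{align}
As a consequence, \eqref{CNS} extends in negative curvature to the critical and subcritical exponents. We also prove \eqref{I2}, which implies \eqref{CNS}, under the hypotheses of \cite{CNS}.

The bounds \eqref{I1} and \eqref{I2} are sharp for \emph{each} nonnegative sequence $\nu$, on \emph{each} manifold to which they apply (Theorem \ref{opt}). The case $\nu_j=1$ answers the question of Frank and Sabin. The power of $\delta$ in \eqref{I3} is sharp as well.

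The proof of \eqref{I1} combines the analytic interpolation of \cite{FS0} with real interpolation of mixed norms, a tool used for orthonormal Strichartz estimates in \cite{BHLNS}. Most of the work goes into \eqref{I2} and \eqref{I3}. As in \cite{BS,HS}, we localize to narrow cones of directions, which separates the many long geodesics joining two points. Those papers recombine the cones with Lee's bilinear estimate \cite{Lee} for a pair of functions. We need instead a gain for any number of functions. It is supplied by Proposition \ref{cross}, which we prove by viewing the trace of a fourfold product as an oscillatory integral on $\R^{2N}\times\R^{2N}$. The multilinear estimate of Bennett, Carbery and Tao \cite{BCT}, used in the manner of Bourgain and Guth \cite{BG}, then leaves only directions near a hyperplane. In negative curvature these carry exponentially little weight.

Some questions remain. We do not find the best bound for each individual sequence when $J=\lambda^{N-1-o(1)}$ and $\delta\to0$. For $p\le p_*$ we do not treat nonpositive curvature or general Anosov flows.

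Section \ref{s1} deals with oscillatory integrals, Section \ref{s2} with unit clusters, Section \ref{s3} with short clusters, and Section \ref{s4} with lower bounds. Two appendices collect kernel formulas and geometric facts. Throughout, $d$ is the Riemannian distance, weights $W$ are bounded and nonnegative, and $\phi(\tau)=\int\hat\phi(t)e^{it\tau}dt$. A kernel is \emph{negligible} if it can be taken $O(\lambda^{-L})$ for any prescribed $L$.

\section{Lorentz--Schatten bounds for oscillatory integrals}\label{s1}

For a compact operator $X$ with singular values $s_1(X)\ge s_2(X)\ge\cdots$, put
\[
\sigma_j(X)=\frac1j\sum_{i\le j}s_i(X).
\]
By Ky Fan's principle, $j\sigma_j(X)$ is the maximum of $\sum_{i\le j}|\langle u_i,Xv_i\rangle|$ over pairs of orthonormal systems. Hence $\sigma_j$ is a norm, it is monotone on positive operators, and
\begin{equation}\label{KF}
\sigma_j(X)\le j^{-1/k}\|X\|_{\gS^k},\qquad
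\sigma_j(X\Phi Y^*)^2\le\|\Phi\|^2\sigma_j(XX^*)\,\sigma_j(YY^*).
\end{equation}
Here $\gS^k$ is the Schatten class. For $1<a,b<\infty$ let $\gS^{a,b}$ have the norm $\|(\sigma_j(X))_j\|_{\ell^{a,b}}$. By Hardy's inequality this is equivalent to $\|(s_j(X))_j\|_{\ell^{a,b}}$. These are the real interpolation spaces of the Schatten classes \cite[\S1.19.7]{Tr}.

\begin{theorem}\label{osc}
Let $b\in C_c^\infty(\R^N\times\R^n)$ and let $\psi$ be real and smooth. Assume on $\supp b$ that $\partial_x\partial_y\psi$ has rank $n$ and that the hypersurfaces $y\mapsto\nabla_x\psi(x,y)$ have nonzero Gauss curvature. Then $T_\lambda f(x)=\int e^{i\lambda\psi(x,y)}b(x,y)f(y)\,dy$ satisfies
\[
\|WT_\lambda T_\lambda^*W\|_{\gS^{N+1,(N+1)/2}}\lesssim\lambda^{-\frac{N(N-1)}{N+1}}\|W\|_{N+1}^2,\qquad\lambda\ge1 .
\]
The constant is uniform when the hypotheses, supports and derivative bounds are uniform.
\end{theorem}

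The same bound in $\gS^{N+1}$ is \cite[Thm.~1]{FS}.

\begin{proof}
After a partition of unity and a rotation, $\supp b$ is small and $x=(t,x')$ with $\det\partial_{x'}\partial_y\psi\ne0$. Put $U=\lambda^{n/2}T_\lambda$ and $U(t)f=Uf(t,\cdot)$. H\"ormander's $L^2$ theorem and stationary phase give the standard bounds \cite[\S2.2]{So}
\[
\|U(t)\|_{L^2\to L^2}\lesssim1,\qquad\|U(t)U(t')^*\|_{L^1\to L^\infty}\lesssim\lambda^{n/2}|t-t'|^{-n/2}.
\]
Let $\mathcal G_z$ have the operator-valued kernel $|t-t'|^zU(t)U(t')^*$. Fix $n+\frac32<k<\infty$, and put $z_0=\frac n2-\frac14$ and $z_1=-2z_0/(k-2)\in(-1,0)$. The Hardy--Littlewood--Sobolev inequality in $t$ yields
\begin{align*}
\|W_1\mathcal G_zW_2\|_{\gS^2}&\lesssim\lambda^{n/2}\prod_{i=1,2}\|W_i\|_{L^{8/3}_tL^2_{x'}}&&(\operatorname{Re}z=z_0),\\
\|W_1\mathcal G_zW_2\|&\lesssim\prod_{i=1,2}\|W_i\|_{L^{2/(1+z_1)}_tL^\infty_{x'}}&&(\operatorname{Re}z=z_1),
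\end{align*}
also for complex weights. Since $\frac2kz_0+(1-\frac2k)z_1=0$, complex interpolation bounds $WUU^*W$ in $\gS^k$. With $V=W^2$ the result reads
\[
\|U^*VU\|_{\gS^k}\lesssim\lambda^{n/k}\|V\|_{L^r_tL^{k/2}_{x'}},\qquad\frac1r=1-\frac nk .
\]
The map $V\mapsto U^*VU$ is linear, so this holds for complex $V$ too.

Take two such exponents $k_0<N+1<k_1$, and define $\vartheta$ by $\frac1{N+1}=\frac{1-\vartheta}{k_0}+\frac\vartheta{k_1}$. The Lions--Peetre formula \cite[\S1.18.4]{Tr} states that
\[
(L^{r_0}(X_0),L^{r_1}(X_1))_{\vartheta,r}=L^r((X_0,X_1)_{\vartheta,r})\qquad\text{if }\tfrac1r=\tfrac{1-\vartheta}{r_0}+\tfrac\vartheta{r_1}.
\]
Here $r=(N+1)/2$ and $(L^{k_0/2},L^{k_1/2})_{\vartheta,r}=L^r$. Thus $\|U^*VU\|_{\gS^{N+1,r}}\lesssim\lambda^{n/(N+1)}\|V\|_r$, which is the assertion.
\end{proof}

\section{Clusters of unit width}\label{s2}

\begin{theorem}\label{unit}
Let $M$ be any closed manifold and $2<p<\infty$. Then \eqref{I1} holds for all $\lambda\ge1$, all orthonormal systems in $E_{\lambda,1}$ and all $\nu$, with $C=C(M,g,p)$.
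\end{theorem}

\begin{remark}
For $\nu_j=j^{-1/\alpha(p)}$, the factor $(\log J)^{1/\alpha(p)}$ in \eqref{FS} becomes $(\log J)^{2/p}$.
\end{remark}

From now on $q=p/2$ and $k=2q'$. For $p\le p_*$ we have $\alpha'=k\ge N+1$, and for $p>p_*$ we have $\alpha'<k$. Let $\|X\|_{(J)}$ be the $\ell^{\alpha',q'}$ norm of $(\sigma_j(X))_{j\le J}$. If the $f_j$ lie in the range of a projection $\Pi$, then Ky Fan's principle and H\"older's inequality give
\begin{equation}\label{dual}
\int_MW^2|\rho|\le\sum_{j\le J}\nu_j^*\,s_j(W\Pi W)\le\|\nu\|_{\ell^{\alpha,q}}\|W\Pi W\|_{(J)} .
\end{equation}
So each of our upper bounds reduces to estimating $\|W\Pi W\|_{(J)}$ by a multiple of $\|W\|_k^2$.

Fix a small $\eps_0>0$ and a nonzero $\hat\chi\ge0$ in $C_c^\infty((\eps_0/2,\eps_0))$. Then $\chi$ has no zeros on $[0,1]$. Put $\chi_\lambda=\chi(P-\lambda)$, so that $\Pi_{\lambda,1}\lesssim\chi_\lambda\chi_\lambda^*$. By \cite[Lem.~5.1.3]{So}, up to a negligible kernel,
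\begin{equation}\label{par}
\chi_\lambda(x,y)=\lambda^{n/2}e^{-i\lambda d(x,y)}b(x,y).
\end{equation}
The amplitude $b$ is supported where $d(x,y)\approx\eps_0$, and its derivatives are bounded uniformly in $\lambda$.

\begin{proof}[Proof of Theorem \ref{unit}]
We show that
\begin{equation}\label{loc}
\|W\chi_\lambda\chi_\lambda^*W\|_{\gS^{\alpha',q'}}\lesssim\lambda^{n/\alpha'}\|W\|_k^2 .
\end{equation}
For $p=p_*$ we use the reduction of \cite[\S\S2.2, 5.1]{So} and \cite{FS}. Split \eqref{par} into finitely many pieces $\lambda^{n/2}T$ of small support. In each, freezing a suitable coordinate $y_N=\tau$ gives operators $T_\tau$ that satisfy the hypotheses of Theorem \ref{osc} uniformly. Since $TT^*=\int T_\tau T_\tau^*\,d\tau$, the triangle inequality gives \eqref{loc}. The negligible term contributes $O(\|W\|_2^2)$ in trace norm.

The map $V\mapsto\chi_\lambda^*V\chi_\lambda$ therefore has norm $O(\lambda^{n/(N+1)})$ from $L^{(N+1)/2}$ to $\gS^{N+1}$. It has norm $O(1)$ from $L^\infty$ to $\gS^\infty$ and, by \eqref{par}, norm $O(\lambda^n)$ from $L^1$ to $\gS^1$. Real interpolation with second index $q'$ gives \eqref{loc} for all other $p$.
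\end{proof}

\section{Clusters of logarithmic width}\label{s3}

\subsection{Statement of the result}

\begin{theorem}\label{short}
Let $2<p<\infty$, $\eps>0$, $\lambda\ge3$ and $1/\log\lambda\le\delta\le1$. Let $f_1,\dots,f_J\in E_{\lambda,\delta}$ be orthonormal.
\begin{enumerate}
\item[(a)] If all sectional curvatures are negative, then \eqref{I2} and \eqref{I3} hold.
\item[(b)] If they are nonpositive and $p>p_*$, then \eqref{I2} holds.
\end{enumerate}
The constants do not depend on $\lambda$, $\delta$, $J$, $\nu$ or the system.
\end{theorem}

\begin{corollary}
In both cases \eqref{CNS} holds for all $J$.
\end{corollary}

\begin{proof}
Order $|\nu_j|$ decreasingly. Apply \eqref{I2} to the terms with $j\le\lambda^{1/2}$, using $\ell^\beta\subset\ell^{\alpha,q}$. The remaining coefficients have $\ell^\alpha$ norm at most $\lambda^{(1/\alpha-1/\beta)/2}\|\nu\|_{\ell^\beta}$, so \eqref{FS} suffices for them.
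\end{proof}

\subsection{Ingredients of the proof}

We may assume that $\lambda$ is large. Put
\[
\theta=\lambda^{-\eta},\qquad T=\min(1/\delta,\ c_0\log\lambda),
\]
so that $1/T\lesssim\delta$. We first choose $\eta>0$ small and then $c_0>0$ much smaller. Thus any factor $e^{CT}$ below is bounded by as small a power of $1/\theta$ as we need. Constants $c,C$ in \emph{exponents} never depend on $\eta$ or $c_0$.

Fix an even Schwartz function $\varrho\ge\one_{[-1,1]}$ with $\supp\hat\varrho\subset[-1,1]$. A partition of unity in $t$ gives $\varrho(T\tau)=T^{-1}\sum_{|m|\le T+1}\phi_m(\tau)$, where $\hat\phi_m$ is supported in $[m-1,m+1]$ and has uniformly bounded derivatives. Put
\[
K_m=\chi_\lambda\,\phi_m(P-\lambda)\,\chi_\lambda^*,\qquad G=\frac1T\sum_{4\le|m|\le T+1}K_m .
\]
We have $\Pi_{\lambda,\delta}\lesssim T^{-1}\sum_mK_m$. Applying \eqref{KF} to the terms $|m|\le3$, we get
\begin{equation}\label{split}
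\sigma_j(W\Pi_{\lambda,\delta}W)\lesssim T^{-1}\sigma_j(W\chi_\lambda\chi_\lambda^*W)+\sigma_j(WGW).
\end{equation}
By \eqref{loc}, the first term is acceptable in every part of the theorem. From now on $4\le|m|\le T+1$. In nonpositive curvature, formula \eqref{Ber} of the appendix gives
\begin{equation}\label{crude}
|K_m(x,y)|\lesssim e^{C|m|}\lambda^{n/2}.
\end{equation}

Next we localize in direction. Cover $M$ by finitely many small balls $U$, each relatively compact in a chart. Let $\zeta$ be a cutoff in the chart that equals one near $\overline U$. Let $\Omega$ be a maximal $\theta$-separated subset of $\mathbb S^n$. Choose $0\le h_\omega\le1$, $\omega\in\Omega$, supported in
\[
\{\xi\in\R^N:\ C^{-1}\le|\xi|\le C,\ |\xi/|\xi|-\omega|\le2\theta\},
\]
with $|\partial^\mu h_\omega|\lesssim\theta^{-|\mu|}$ and $\sum h_\omega=1$ near all covectors of unit Riemannian length. Define
\[
A_\omega=h_\omega(-i\nabla/\lambda)\,\zeta,\qquad S_\omega=A_\omega\chi_\lambda:L^2(M)\to L^2(\R^N).
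\]
Then $\sum_\omega S_\omega^*S_\omega\lesssim1$. By Appendix \ref{appA}, $\sum_\omega S_\omega=\chi_\lambda$ on $U$ up to a negligible kernel. Objects attached to a second ball $U'$ carry a prime.

The first two ingredients hold on any manifold.

\begin{proposition}[Separated directions]\label{cross}
There are $c_1,C_1>0$ such that the following holds for all small $\eta$. If $|\omega\wedge\omega'|\ge C_1\theta$, $j\ge1$, $F\subset U$ and $|F|\le a(j/\lambda^n)^{1/2}$, then
\[
\sigma_j(S_\omega^*\one_FS_{\omega'})\lesssim\lambda^{-c_1}(1+a).
\]
\end{proposition}

\begin{proposition}[Spanning directions]\label{multi}
Let $(f_i)$ be a finite family in $L^2(M)$, and put $\rho_\omega=\sum_i|S_\omega f_i|^2$. If $|\det(\omega_1,\dots,\omega_N)|\ge\theta^{n/N}$ and $F\subset U$, then
\[
\int_F\prod_{l=1}^N\rho_{\omega_l}^{1/N}\lesssim\theta^{-C}|F|^{1/N}\sum_i\|f_i\|_2^2 .
\]
\end{proposition}

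Negative curvature enters only through the next lemma, proved in Appendix \ref{appB}. For $\Omega_0\subset\Omega$ put
\[
\cN(K,\Omega_0)=\lambda^{-n}\sup_{x\in U,\,y\in U'}\ \sum_{\omega\in\Omega_0,\ \omega'\in\Omega}\big|A_\omega K(A'_{\omega'})^*(x,y)\big|^2 .
\]
For a linear hyperplane $H$ let $\Omega_H=\{\omega\in\Omega:\dist(\omega,H)<\theta^{1/N}\}$.

\begin{lemma}\label{sums}
In negative curvature, $\sup_H\cN(K_m,\Omega_H)\lesssim e^{-c|m|}$ and $\cN(G,\Omega)\lesssim1/T$.
\end{lemma}

We first combine these three statements.

\begin{lemma}\label{key}
Assume negative curvature. Let $F,F'\subset M$ satisfy
\begin{equation}\label{size}
|F|\le a(j/\lambda^n)^{1/2},\qquad|F'|\le a'(j/\lambda^n)^{1/2}.
\end{equation}
If $a,a'\le1/\theta$, then for some $c_2>0$
\begin{align}
\sigma_j(\one_FK_m\one_{F'})&\lesssim e^{-c_2|m|}\sqrt{aa'}+\theta^2&&\text{for }j\le\lambda^{n-\eps},\label{key1}\\
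\sigma_j(\one_FG\one_{F'})&\lesssim\sqrt{aa'/T}+\theta^2&&\text{for all }j.\label{key2}
\end{align}
\end{lemma}

\begin{proof}
We may assume $F\subset U$ and $F'\subset U'$. Write $K=\chi_\lambda\Phi\chi_\lambda^*$ for $K_m$ or $G$, with $\|\Phi\|\lesssim1$. Put $X=\one_F\chi_\lambda$ and $\bX f=(\one_FS_\omega f)_\omega\in L^2(F;\ell^2(\Omega))$. Define $X'$ and $\bX'$ likewise.

Expand $\|\one_F\sum_\omega S_\omega f\|_2^2$. Each $\omega$ has $O(1)$ partners with $|\omega\wedge\omega'|<C_1\theta$, and Proposition \ref{cross} applies to all other pairs. Hence
\[
X^*X\le C\,\bX^*\bX+\mathcal E,\qquad\mathcal E=\mathcal E^*,\qquad\sigma_j(\mathcal E)\lesssim\theta^{-2n-1}\lambda^{-c_1}\le\theta^4 .
\]
It follows that $X=B_1\bX+B_2|\mathcal E|^{1/2}$ with $\|B_1\|,\|B_2\|\lesssim1$. Also $\sigma_j(|\mathcal E|^{1/2})\le\sigma_j(\mathcal E)^{1/2}$. Treating $X'$ in the same way, we obtain
\[
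\sigma_j(\one_FK\one_{F'})\lesssim\sigma_j(\bX\Phi\bX'^*)+\theta^2 .
\]

Let $v_1,\dots,v_j$ be the leading right singular vectors of $\bX\Phi\bX'^*$. Form the densities $\rho_\omega$ from $f_i=\Phi\bX'^*v_i$. Then $\|f_i\|_2\lesssim1$ and
\[
\sigma_j(\bX\Phi\bX'^*)^2\le\frac1j\int_F\sum_\omega\rho_\omega .
\]
Bessel's inequality for the $v_i$ gives, for $x\in F$ and any $\Omega_0$,
\[
\sum_{\omega\in\Omega_0}\rho_\omega(x)\le\lambda^n|F'|\,\cN(K,\Omega_0).
\]
Taking $\Omega_0=\Omega$ and using Lemma \ref{sums} proves \eqref{key2}.

For \eqref{key1}, fix $x$ and choose $\omega_1,\dots,\omega_N$ successively. At each step maximize $\rho_\omega(x)$ among those $\omega$ at distance at least $\theta^{1/N}$ from the span of the earlier choices. Then $|\det(\omega_1,\dots,\omega_N)|\ge\theta^{n/N}$. Let $H$ be the span of the first $n$ vectors. Any $\omega\notin\Omega_H$ was available at every step, so $\rho_\omega(x)\le\prod_l\rho_{\omega_l}(x)^{1/N}$. There are $O(\theta^{-nN})$ possible tuples. Lemma \ref{sums} and Proposition \ref{multi} therefore give
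\[
\frac1j\int_F\sum_\omega\rho_\omega\lesssim e^{-c|m|}aa'+\theta^{-C}|F|^{1/N}.
\]
Since $|F|\le\theta^{-1}\lambda^{-\eps/2}$, the last term is at most $\theta^4$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}, assuming Propositions \ref{cross} and \ref{multi}]
\emph{Step 1: \eqref{I2} for $p>p_*$.} This step is close to the argument of \cite{CNS}. Interpolating \eqref{crude} with $\|K_m\|\lesssim1$ gives $\|WK_mW\|_{\gS^k}\lesssim e^{C|m|}\lambda^{n/k}\|W\|_k^2$. As $\alpha'<k$, \eqref{KF} yields
\[
\|WGW\|_{(J)}\lesssim e^{CT}(J/\lambda^n)^{1/\alpha'-1/k}\lambda^{n/\alpha'}\|W\|_k^2\lesssim T^{-1}\lambda^{2s}\|W\|_k^2 .
\]
Now apply \eqref{split} and \eqref{dual}. Only nonpositive curvature was used, so (b) is proved.

\emph{Step 2: \eqref{I2} for $p\le p_*$.} Here $\alpha'=k\ge N+1\ge3$. Let $j\le\lambda^{n-\eps}$, and assume \eqref{size} with arbitrary $a,a'>0$. Put
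\[
u=\frac{\sigma_j(\one_FK_m\one_{F'})}{(aa')^{1/k}},\qquad\Lambda_+=\max(1,a,a'),\qquad\Lambda=\max(a,a',1/a,1/a').
\]
We claim that
\begin{equation}\label{claim}
u\lesssim e^{-c|m|}\Lambda^{-c}.
\end{equation}
By \eqref{loc} at $p_*$ we have $\sigma_j(\one_F\chi_\lambda\chi_\lambda^*\one_F)\lesssim\min(1,a)^{2/(N+1)}$. Together with \eqref{KF} and \eqref{crude}, this gives
\begin{equation}\label{two}
u\lesssim\Lambda_+^{-1/k},\qquad u\lesssim e^{C|m|}(aa')^{1/2-1/k}.
\end{equation}
Either $\Lambda_+\ge\Lambda^{1/2}$ or $aa'\le\Lambda^{-1/2}$. In both cases
\begin{equation}\label{decay}
u\lesssim e^{C|m|}\Lambda^{-1/(4k)}.
\end{equation}
We also have $u\lesssim e^{-c|m|}$. If $\Lambda\ge1/\theta$, this follows from \eqref{decay}. If $\Lambda_+\ge e^{c_2|m|/2}$, it follows from \eqref{two}. Otherwise \eqref{key1} gives $u\lesssim e^{-c_2|m|/2}+\theta$. A geometric mean of this bound and \eqref{decay}, with a small weight on the latter, proves \eqref{claim}.

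Let $w_l$, $l\in\mathbb Z$, be the value at $2^l$ of the decreasing rearrangement of $W$. Partition $M$, up to a null set, into sets $F_l$ with $|F_l|\le2^l$ and $W\le w_l$ on $F_l$. We have $\sum_l2^lw_l^k\le2\|W\|_k^k$. Define $l_j\in\R$ by $2^{l_j}=(j/\lambda^n)^{1/2}$, and apply \eqref{claim} to each pair $F_l,F_{l'}$. This gives
\[
j^{1/k}\sigma_j(WK_mW)\lesssim e^{-c|m|}\lambda^{n/k}\Big(\sum_l2^{l/k}w_l\,2^{-c|l-l_j|}\Big)^2 .
\]
Since $\sum_jj^{-1}2^{-c|l-l_j|}\lesssim1$ for each $l$, H\"older's inequality shows that
\begin{equation}\label{young}
\sum_j\frac1j\Big(\sum_l2^{l/k}w_l\,2^{-c|l-l_j|}\Big)^k\lesssim\|W\|_k^k .
\end{equation}
As $q'=k/2$, we conclude that $\|WK_mW\|_{(J)}\lesssim e^{-c|m|}\lambda^{2s}\|W\|_k^2$. Sum over $m$ and apply \eqref{split} and \eqref{dual}.

\emph{Step 3: \eqref{I3}.} Suppose first that $p\le p_*$. Now let $l_j$ be the largest integer with $2^{l_j}\le(Tj/\lambda^n)^{1/2}$. For $l,l'\le l_j$ put $\tau=2^{l+l'-2l_j}\le1$. Use \eqref{key2} with $a=\sqrt T\,2^{l-l_j}$ and $a'=\sqrt T\,2^{l'-l_j}$, and also \eqref{crude}. We find
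\[
\sigma_j(\one_{F_l}G\one_{F_{l'}})\lesssim\min\big(\tau^{1/2}+\theta^2,\ e^{CT}\tau^{1/2}\big)\lesssim\tau^{2/5},
\]
where the first bound is used if $\tau\ge\theta^4$ and the second otherwise.

Let $W_1$ be the restriction of $W$ to $\bigcup_{l\le l_j}F_l$, and write $\Pi=\Pi_{\lambda,\delta}$. Since $W^2\le W_1^2+w_{l_j}^2$, we have $\sigma_j(W\Pi W)\le\sigma_j(W_1\Pi W_1)+w_{l_j}^2$. Apply \eqref{split} to $W_1$. As $\frac25-\frac1k\ge\frac1{15}$, this yields
\[
\sigma_j(W\Pi W)\lesssim\frac{\sigma_j(W\chi_\lambda\chi_\lambda^*W)}T+\Big(\frac{\lambda^n}{Tj}\Big)^{1/k}\Big(\sum_l2^{l/k}w_l\,2^{-|l-l_j|/15}\Big)^2 .
\]
The bound \eqref{young} holds for this choice of $l_j$ too. With \eqref{loc} it gives
\[
\|W\Pi W\|_{\gS^{\alpha',q'}}\lesssim(\delta\lambda^n)^{1/\alpha'}\|W\|_k^2 .
\]
Finally, \eqref{par} and \eqref{crude} give B\'erard's bound $\Pi(x,x)\lesssim\delta\lambda^n$. So $V\mapsto\Pi V\Pi$ has norm $O(\delta\lambda^n)$ from $L^1$ to $\gS^1$. Real interpolation with the case $p=p_*$ extends the last display to $p>p_*$.
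\end{proof}

\subsection{Proof of Proposition \ref{cross}}

We need H\"ormander's $L^2$ theorem with control of the constants.

\begin{lemma}\label{Hor}
Let $R\ge2$ and $0<\kappa\le1$. Let $b$ be supported in a ball of radius $R\kappa$ in $\R^e\times\R^e$, with $|\partial^\mu b|\le R\kappa^{-|\mu|}$ for $|\mu|\le e+3$. Let $\Psi$ be real, with derivatives up to order $e+3$ bounded by $R$ within distance $1/R$ of $\supp b$. If $|\det\partial_x\partial_y\Psi|\ge1/R$ on $\supp b$, then the operator $\cT$ with kernel $e^{i\lambda\Psi}b$ satisfies $\|\cT\|\lesssim R^C\lambda^{-e/2}$, where $C=C(e)$.
\end{lemma}

\begin{proof}
Split $b$ into $R^{C}$ pieces supported in balls of radius $\kappa R^{-C'}$, with $C'$ large. On such a ball, the $y$-gradient of $\Psi(x,y)-\Psi(\tilde x,y)$ has length at least $R^{-C}|x-\tilde x|$. Its $y$-derivatives are $O(R|x-\tilde x|)$. Integration by parts bounds the kernel of $\cT\cT^*$ by $R^C\kappa^e(1+\lambda\kappa|x-\tilde x|)^{-e-1}$. Schur's test finishes the proof.
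\end{proof}

Fix an even cutoff $\varphi\in C_c^\infty((-2,2))$ equal to one on $[-1,1]$.

\smallskip
\emph{Step 1: reduction to a fourfold integral.} Let $r=\theta^{C_2+1}$, with $C_2>0$ determined in Step 2. At a cost $O(r^{-N})$ we may assume that $F$ lies in a ball $B$ of radius $r$. We use affine coordinates in which its center is $0$ and $g(0)=I$.

Put $X=\one_FS_\omega$, $X'=\one_FS_{\omega'}$ and $Y=X^*X'$. Then
\[
YY^*Y=X^*(X'X'^*)(XX^*)X'.
\]
Let $\ell\ge\lambda^{-1/10}$ be small. Define $\phi$ by $\hat\phi(t)=(1-\varphi(t/\ell))\widehat{|\chi|^2}(t)$, so that $\||\chi|^2-\phi\|_\infty\lesssim\ell$. The self-adjoint operator $Z=\one_FA_\omega\phi(P-\lambda)A_\omega^*\one_F$ is within $O(\ell)$ of $XX^*$ in norm. Define $Z'$ likewise with $\omega'$. It follows that
\begin{equation}\label{cube}
\sigma_j(Y)^3\le\sigma_j(YY^*Y)\lesssim\ell+j^{-1/2}\|Z'Z\|_{\gS^2}.
\end{equation}

Put $R=(\theta\ell)^{-1}$ and $d_{il}=d(x_i,x_l)$. By Appendix \ref{appA}, $\|Z'Z\|_{\gS^2}^2=\Tr(Z^2Z'^2)$ is, up to $O(\lambda^{-1}|F|^4)$, a sum of sixteen terms $\lambda^{2n}I$ with
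\[
I=\int_{F^4}e^{i\lambda\Psi}b\,dx_1\cdots dx_4,\qquad\Psi=\pm d_{12}\pm d_{23}\pm d_{34}\pm d_{41}.
\]
We may take $b$ supported in $(2B)^4$. On its support the four distances are at least $\ell/2$. The derivatives of $b$ and $\Psi$ up to any fixed order are $O(R^C)$. The geodesics $x_1x_2$ and $x_3x_4$ have directions $\pm v+O(\theta)$ and $\pm v'+O(\theta)$, for fixed unit vectors with $|v\wedge v'|\gtrsim C_1\theta$. We will prove
\begin{equation}\label{four}
|I|\lesssim R^C\lambda^{-n-c}|F|^2 .
\end{equation}
Given this, \eqref{cube} becomes $\sigma_j(Y)^3\lesssim\ell+(\theta\ell)^{-C}\lambda^{-c/2}a$. Take $\ell$ to be a small fixed negative power of $\lambda$. For small $\eta$, the resulting power gain absorbs all powers of $1/\theta$, and the proposition follows.

\smallskip
\emph{Step 2: the Hessian is rarely degenerate.} Let $\cH$ be the $2N\times2N$ mixed Hessian of $\Psi$ in the variables $(x_1,x_3)$ and $(x_2,x_4)$:
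\[
\cH=\begin{pmatrix}\pm H(x_1,x_2)&\pm H(x_1,x_4)\\ \pm H(x_3,x_2)&\pm H(x_3,x_4)\end{pmatrix},\qquad H=\partial_x\partial_yd .
\]
Taking the product over all sixteen choices of signs, define
\[
D=\prod\det\big((d_{12}d_{23}d_{34}d_{41})^4\,\cH\big).
\]
The matrix $d^3H=\frac12d^2\partial_x\partial_yd^2-\frac14\partial_xd^2\otimes\partial_yd^2$ is smooth. Each factor of $D$ is a polynomial in the entries of these matrices and in the signed distances $\pm d_{il}$. The product is even in each distance. So $D$ is a polynomial in the $d_{il}^2$ and their derivatives, and in particular it is smooth. All factors are bounded, hence $|\det\cH|\gtrsim|D|$. For the Euclidean metric, $D$ is a homogeneous polynomial $D_0$, whose degree we call $L_0$.

We claim that for $z,z',u,u'\in\R^N$ with $u\wedge u'\ne0$, the polynomial
\[
\cP(t)=D_0(z+t_1u,\ z+t_2u,\ z'+t_3u',\ z'+t_4u')
\]
is not zero. In the Euclidean case $H(x,y)=-\pi_{x-y}/|x-y|$, where $\pi_\xi$ projects onto $\xi^\perp$. Take $x_1=z+\tau u$ and $x_3=z'-\tau u'$. As $\tau\to\infty$,
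\[
u\cdot\pi_{x_1-x_3}u'\to u\cdot\pi_{u+u'}u'=-|\pi_{u+u'}u|^2\ne0 .
\]
Fix a large $\tau$, and let $x_2=x_1+hu$, $x_4=x_3+hu'$ with $h\downarrow0$. The diagonal blocks of $\cH$ are $\pm\pi_u/(h|u|)$ and $\pm\pi_{u'}/(h|u'|)$. The other two converge to $\pm\pi_{x_1-x_3}/|x_1-x_3|$. Therefore
\[
h^{2n}|\det\cH|\to(|u||u'|)^{-n-2}\,\frac{(u\cdot\pi_{x_1-x_3}u')^2}{|x_1-x_3|^2}\ne0
\]
for every choice of signs. This proves the claim.

Let $\|\cP\|$ be the Euclidean norm of the coefficients of $\cP$. It is a continuous semialgebraic function of $(z,z',u,u')$ that vanishes only where $u\wedge u'=0$. By the \L ojasiewicz inequality \cite[Cor.~2.6.7]{BCR}, there is $C_2=C_2(N)$ such that
\begin{equation}\label{Loj}
\|\cP\|\gtrsim|u\wedge u'|^{C_2}\qquad\text{if }|z|,|z'|,|u|,|u'|\le10 .
\end{equation}

Return to the metric $g$. Parametrize the geodesic through $x_1,x_2$ as $\gamma_w(t)$, where $\gamma_w(t)\cdot v=t$. The parameter $w=(\gamma_w(0),\dot\gamma_w(0))$ ranges over an affine space of dimension $2n$. Parametrize the geodesic through $x_3,x_4$ as $\gamma'_{w'}$ in the same way, using $v'$. For $(w,w')$ arising from $\supp b$ and $\kappa>0$, we claim that
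\begin{equation}\label{sub}
\big|\{t\in[-2r,2r]^4:\ |D(\gamma_w(t_1),\gamma_w(t_2),\gamma'_{w'}(t_3),\gamma'_{w'}(t_4))|\le\kappa\}\big|\lesssim\theta^{-C}\kappa^{1/L_0}.
\end{equation}
Indeed, on bounded sets and with all derivatives,
\[
r^{-2}d(rx,ry)^2=|x-y|^2+O(r),\qquad r^{-1}\gamma_w(rt)=z+tu+O(r),
\]
where $w=(rz,u)$, and similarly for $w'$. If $C_1$ is large, then $|u\wedge u'|\ge\theta$. After the substitution $t\mapsto rt$, the function in \eqref{sub} is $r^{L_0}(\cP+O(r))$. By \eqref{Loj} and the choice of $r$, this equals $r^{L_0}\|\cP\|f$, where $f$ is within $O(\theta)$ in $C^{L_0+1}$ of a polynomial of norm one and degree at most $L_0$.

We can thus cover $[-2,2]^4$ by $O(1)$ balls, on each of which some fixed directional derivative of $f$ of order $0\le i\le L_0$ has modulus $\gtrsim1$. For $i\ge1$, apply on each line in that direction the elementary bound $|\{|f|\le\kappa\}|\lesssim\kappa^{1/i}$. The case $i=0$ is trivial. This proves \eqref{sub}.

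\smallskip
\emph{Step 3: two ways to pair the variables.} For $0<\kappa<1$ write $b=b_0+b_1$, where $b_0=b\,\varphi(D/\kappa)$, and split $I=I_0+I_1$ accordingly. On $\supp b_1$ we have $|\det\cH|\gtrsim\kappa$. View $I_1$ as a bilinear form in $\one_{F\times F}(x_1,x_3)$ and $\one_{F\times F}(x_2,x_4)$. Lemma \ref{Hor}, at unit scale and with $e=2N$, gives
\begin{equation}\label{Ione}
|I_1|\lesssim(R/\kappa)^C\lambda^{-N}|F|^2 .
\end{equation}

For $I_0$ we pair $(x_1,x_4)$ against $(x_2,x_3)$ instead, and absorb $e^{\pm i\lambda d_{41}}$ and $e^{\pm i\lambda d_{23}}$ into the two functions. Then $|I_0|\le\|\cT\||F|^2$, where $\cT$ has kernel $e^{i\lambda(\pm d_{12}\pm d_{34})}b_0$. The parameters $(w,w')$ are functions of $(x_1,\dots,x_4)$ with derivatives $O(R^C)$. A smooth partition of unity in $(w,w')$, on cubes of side $\approx\kappa$, splits $\cT$ into $O(\kappa^{-4n})$ pieces $\cT_\iota$.

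These pieces are almost orthogonal. Suppose the cubes of $\cT_\iota$ and $\cT_{\tilde\iota}$ are at distance at least $\kappa$. In the kernel of $\cT_\iota\cT_{\tilde\iota}^*$, both $\gamma_w$ and $\gamma_{\tilde w}$ pass through $x_2$, and both primed geodesics pass through $x_3$. The parameter of a geodesic through a given point is a Lipschitz function of its direction there. So at $x_2$ or at $x_3$ the two directions differ by $\gtrsim\kappa$. This says that the gradient of the phase in $(x_2,x_3)$ has length $\gtrsim\kappa$. Integration by parts gives $\|\cT_\iota\cT_{\tilde\iota}^*\|\lesssim(R/\kappa)^C\lambda^{-2N}$, and the same holds for $\cT_\iota^*\cT_{\tilde\iota}$. By the Cotlar--Stein lemma,
\[
\|\cT\|\lesssim\sup_\iota\|\cT_\iota\|+(R/\kappa)^C\lambda^{-N}.
\]

Fix $\iota$ and one pair $(w,w')$ occurring in it. Freeze the coordinates
\[
t=(x_1\cdot v,\ x_2\cdot v,\ x_3\cdot v',\ x_4\cdot v').
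\]
This gives operators $\cT_{\iota,t}$ on $L^2(\R^{2n})$ with $\|\cT_\iota\|^2\le\int\|\cT_{\iota,t}\|^2dt$. The amplitude of $\cT_{\iota,t}$ is supported within $O(\kappa)$ of $(\gamma_w(t_1),\gamma_w(t_2),\gamma'_{w'}(t_3),\gamma'_{w'}(t_4))$, and its derivatives are $O(R^C\kappa^{-|\mu|})$. The mixed Hessian of its phase is block diagonal. Since $d_{12}H(x_1,x_2)=-\pi_v+O(\theta)$, and likewise for $x_3,x_4$, its determinant has modulus $\gtrsim1$.

Lemma \ref{Hor} with $e=2n$ gives $\|\cT_{\iota,t}\|\lesssim R^C\lambda^{-n}$, with no loss in $\kappa$. Moreover, $\cT_{\iota,t}=0$ unless $t$ lies in the set \eqref{sub} with $C\kappa$ in place of $\kappa$. Together with \eqref{Ione}, this shows that
\[
|I|\lesssim R^C\lambda^{-n}\big(\kappa^{1/(2L_0)}+\kappa^{-C}\lambda^{-1}\big)|F|^2 .
\]
Taking $\kappa$ to be a small negative power of $\lambda$ proves \eqref{four}. \qed

\subsection{Proof of Proposition \ref{multi}}

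We use the following case of \cite[Thm.~6.2]{BCT}. Let $\psi_1,\dots,\psi_N$ be smooth real phases on a product of unit balls in $\R^N\times\R^n$. Suppose that the $N$ vectors $\bigwedge_i\partial_{Z_i}\nabla_X\psi_l(X,Z^{(l)})$ always have determinant at least $1/2$ in modulus. Then, for $\Lambda\ge1$ and $g_l$ supported in $|Z|\le1/2$,
\begin{equation}\label{BCT}
\Big\|\prod_l\int e^{i\Lambda\psi_l(X,Z)}g_l(Z)\,dZ\Big\|_{L^{2/n}(|X|\le1/2)}\lesssim\Lambda^{\eta-Nn/2}\prod_l\|g_l\|_2 .
\end{equation}
The constant depends only on $N$, on $\eta>0$ and on finitely many derivative bounds for the phases.

Normalize $\sum\|f_i\|_2^2=1$. By H\"older's inequality it suffices to prove $\int_U\prod_l\rho_{\omega_l}^{1/n}\lesssim\theta^{-C}$. Up to a negligible kernel, $S_\omega$ has the form \eqref{par} with an amplitude $b_\omega$ supported where $-\nabla_xd\in\supp h_\omega$. At a cost $\theta^{-C}$ we restrict $x$ to a ball $B(x_0,\theta^5)$, and restrict $y$ in the $l$-th factor to a ball $B(y_l,\theta^5)$. We may assume that $b_{\omega_l}$ does not vanish identically there. Let $v_l$ be the unit tangent at $x_0$ of the geodesic to $y_l$. Since $\theta^{n/N}\gg\theta$, the matrix $\mathsf V=(v_1,\dots,v_N)$ satisfies $\|\mathsf V^{-1}\|\lesssim1/\theta$.

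We next pass to $n$ integration variables. Let $z\in\R^n$ be coordinates on a hypersurface that meets the $l$-th geodesic orthogonally at its midpoint $z=0$. For $x,y$ in the doubled balls, $z\mapsto d(x,z)+d(z,y)$ has a nondegenerate minimum, equal to $d(x,y)$, at a point with $|z|\lesssim\theta^5$. Stationary phase gives
\[
\lambda^{n/2}\int e^{-i\lambda(d(x,z)+d(z,y))}\varphi(|z|/\theta^4)\,dz=e^{-i\lambda d(x,y)}\tilde b(x,y),
\]
where $|\tilde b|\gtrsim1$ and $\tilde b$ has bounded derivatives. Expand a cutoff multiple of $b_{\omega_l}/\tilde b$ in a Fourier series in $(x,y)$. The coefficients have $\ell^1$ norm $O(\theta^{-C})$. The kernel $\lambda^{n/2}e^{-i\lambda d(z,y)}$ is locally bounded from $L^2_y$ to $L^2_z$, by Lemma \ref{Hor} on slices transverse to the geodesic. The Cauchy--Schwarz inequality therefore bounds the localized $\rho_{\omega_l}$ by $\sum_i|\cT_lg_{l,i}|^2$, where
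\[
\cT_lg(x)=\lambda^{n/2}\int e^{-i\lambda d(x,z)}g(z)\,dz,\qquad\sum_i\|g_{l,i}\|_2^2\lesssim\theta^{-C},
\]
and the countably many $g_{l,i}$ are supported in $|z|\le2\theta^4$.

The $l$-th row of $\mathsf V^{\mathsf T}\partial_x\partial_zd(x_0,0)$ vanishes. The other rows form a matrix $M_l$ with $\|M_l\|\lesssim1$ and $\|M_l^{-1}\|\lesssim1/\theta$. Substitute $x=x_0+\theta^2\mathsf VX$ and $z=\theta^3M_l^{-1}Z$. The relevant $X$ and $Z$ are $O(\theta)$. Apart from functions of $X$ alone or $Z$ alone,
\[
d(x,z)=\theta^5\big(X^{(l)}\cdot Z+O(\theta)\big)
\]
on the unit balls, with all derivatives. Here $X^{(l)}$ is $X$ without its $l$-th entry. So \eqref{BCT} applies uniformly with $\Lambda=\lambda\theta^5$. Since $\lambda^\eta=1/\theta$, it gives
\[
\int_{B(x_0,\theta^5)}\prod_l|\cT_lg_l|^{2/n}\lesssim\theta^{-C}\prod_l\|g_l\|_2^{2/n}.
\]
Insert $g_l=\sum_i\pm g_{l,i}$ with independent random signs and take expectations. Khintchine's inequality on the left and Jensen's on the right finish the proof. \qed

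\section{Optimality}\label{s4}

\subsection{The lower bound and its consequences}

\begin{theorem}\label{opt}
Let $M$ be any closed manifold and $2<p<\infty$. There is $c>0$ with the following property. For every $\lambda\ge1$, every subspace $Q\subset E_{\lambda,1}$ and all $\nu_1,\dots,\nu_J\ge0$ with $J\le\dim Q$, there are orthonormal $f_1,\dots,f_J\in Q$ such that
\[
\Big\|\sum_j\nu_j|f_j|^2\Big\|_{p/2}\ge c\,\frac{\dim Q}{\lambda^{N-1}}\,\lambda^{2s(p)}\|\nu\|_{\ell^{\alpha(p),p/2}} .
\]
\end{theorem}

\begin{remark}
By Weyl's law with remainder $O(\lambda^n)$ \cite{Ho}, every interval of a sufficiently large fixed length, far enough out, contains a $\lambda$ with $\dim E_{\lambda,\delta}\gtrsim\delta\lambda^n$. For such $\lambda$, the choice $Q=E_{\lambda,\delta}$ reverses \eqref{I1} (with $\delta=1$) and \eqref{I2} for every nonnegative sequence. Some selection of $\lambda$ is needed, because a cluster can be empty.
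\end{remark}

\begin{remark}
For the same $\lambda$, take a basis of $E_{\lambda,\delta}$ and $\nu_j=1$. Then
\[
\|\rho\|_{p/2}\gtrsim J\gtrsim\delta^{1/\alpha'}\lambda^{2s}J^{1/\alpha}.
\]
So the power of $\delta$ in \eqref{I3} is optimal, and \eqref{I2} fails without a restriction on $J$.
\end{remark}

Write $\kappa=\lambda^{-n}\dim Q$, so that $\kappa\lesssim1$. The theorem reduces to a statement about one rank at a time.

\begin{proposition}\label{rank}
For each integer $1\le r\le\dim Q$ there is a weight $W_r$ with $\|W_r\|_k=1$ and $\sigma_r(W_r\Pi_QW_r)\gtrsim\kappa(\lambda^n/r)^{1/\alpha'}$. Here $\Pi_Q$ is the projection onto $Q$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{opt}, assuming Proposition \ref{rank}]
Order $\nu$ decreasingly and extend it by zero. Below, $i$ runs over the integers with $1\le2^i\le J$. Given $b_i\ge0$ with $\sum b_i^{q'}=1$, put $V=\max_ib_iW_{2^i}^2$. Then $\|V\|_{q'}\le1$.

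Let $f_j$ be orthonormal eigenvectors of $\Pi_QV\Pi_Q$ in $Q$, with decreasing eigenvalues $e_j$. By monotonicity, $\sum_{j\le2^i}e_j\gtrsim\kappa\lambda^{2s}2^{i/\alpha}b_i$. Hence
\[
\|\rho\|_q\ge\sum_j\nu_je_j\ge\sum_i(\nu_{2^i}-\nu_{2^{i+1}})\sum_{j\le2^i}e_j\gtrsim\kappa\lambda^{2s}\sum_ib_i\,2^{i/\alpha}(\nu_{2^i}-\nu_{2^{i+1}}).
\]
Choose $b$ so that the last sum equals $\|(2^{i/\alpha}(\nu_{2^i}-\nu_{2^{i+1}}))_i\|_{\ell^q}$. By the triangle inequality, this is at least $(1-2^{-1/\alpha})\|(2^{i/\alpha}\nu_{2^i})_i\|_{\ell^q}\approx\|\nu\|_{\ell^{\alpha,q}}$.
\end{proof}

\subsection{Proof of Proposition \ref{rank}}

If $r\gtrsim\lambda^n$, a constant weight works. So assume that $r/\lambda^n$ is small, which forces $\lambda$ to be large. We use the following consequence of Ky Fan's principle for $X\ge0$:
\begin{equation}\label{test}
0\le\Gamma\lesssim1\ \text{ and }\ \Tr\Gamma\lesssim r\quad\Longrightarrow\quad\Tr(\Gamma X)\lesssim r\,\sigma_r(X).
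\end{equation}
The weight will be concentrated on a ball or a tube, whose position is found by averaging.

\smallskip
\emph{The case $p\ge p_*$.} Define $\ell$ by $r=(\lambda\ell)^n$. With $\varrho$ as in Section \ref{s3}, put
\[
A=\varrho(\ell(P-\lambda))+\varrho(\ell(P+\lambda)),\qquad\Gamma_z=A\one_{B(z,\ell)}A .
\]
Then $A\ge1$ on $E_{\lambda,1}$. By finite propagation speed, $A(x,y)=0$ for $d(x,y)>\ell$. The pointwise Weyl bound $\Pi_{\mu,1}(x,x)\lesssim(1+\mu)^n$ gives $A^2(x,x)\lesssim\lambda^n/\ell$. So $\Gamma_z$ satisfies the hypotheses of \eqref{test}. Furthermore,
\[
\int_M\Tr(\Gamma_z\Pi_Q)\,dz\gtrsim\ell^N\Tr(A^2\Pi_Q)\ge\kappa r\ell .
\]
Choose $z$ with $\Tr(\Gamma_z\Pi_Q)\gtrsim\kappa r\ell$, and let $W=\one_{B(z,2\ell)}$. As $W\Gamma_zW=\Gamma_z$, we get $\sigma_r(W\Pi_QW)\gtrsim\kappa\ell$. It remains to note that $\ell/\|W\|_k^2\approx\ell^{1-N/q'}=(\lambda^n/r)^{1/\alpha'}$.

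\smallskip
\emph{The case $p\le p_*$.} Now define $\ell$ by $r=(\lambda\ell^2)^n$. We have $\|\Pi_Q\chi_\lambda\|_{\gS^2}^2\gtrsim\dim Q$. A fixed partition of unity in $y$ thus gives a bounded operator $K:L^2(\R^N)\to L^2(M)$, with kernel of the form \eqref{par}, such that $\|\Pi_QK\|_{\gS^2}^2\gtrsim\dim Q$.

Fix $\phi\in C_c^\infty(\R^N)$ with $\|\phi\|_2=1$. For $z=(y,\xi)$ consider the coherent states
\[
\phi_z(x)=\lambda^{N/4}\phi(\lambda^{1/2}(x-y))e^{i\lambda\xi\cdot x}.
\]
They resolve the identity with respect to $dz=(\lambda/2\pi)^Ndy\,d\xi$. The function $K\phi_z(x)$ vanishes unless $y$ lies in a fixed compact subset of the chart and $d(x,y)\approx\eps_0$. Rescaling and integrating by parts gives
\[
|K\phi_z(x)|^2\lesssim_L\lambda^{n-N/2}\big(1+\lambda^{1/2}|\xi-\nabla_yd(x,y)|\big)^{-L}.
\]
Let $\gamma_z$ be the geodesic segment of length two centered at $y$ with direction dual to $\xi$. Then $|\xi-\nabla_yd|\gtrsim||\xi|_g-1|+d(x,\gamma_z)$. The $t$-neighborhood of such a segment has volume $O(t^n)$, and therefore
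\begin{equation}\label{beam}
\int_M\big(1+\lambda^{1/2}d(x,\gamma_z)\big)^{2N}|K\phi_z(x)|^2dx\lesssim_L\lambda^{-1/2}\big(1+\lambda^{1/2}||\xi|_g-1|\big)^{-L}.
\end{equation}

Using flow boxes, partition $S^*M$ into $O(\ell^{-2n})$ sets of measure $O(\ell^{2n})$, each within distance $O(\ell)$ of a unit orbit segment of the geodesic flow. Extend them conically in $\xi$. For each resulting set $\mathcal C$, define $Z:L^2(\mathcal C,dz)\to L^2(M)$ by $Zh=\int_{\mathcal C}h(z)K\phi_z\,dz$. Then $\|Z\|\lesssim1$. The integral of \eqref{beam} over $\mathcal C$ is $O(\lambda^n\ell^{2n})=O(r)$, so $\|Z\|_{\gS^2}^2\lesssim r$. The numbers $\|\Pi_QZ\|_{\gS^2}^2$ add up to $\|\Pi_QK\|_{\gS^2}^2$. Hence one $\mathcal C$ satisfies
\[
\|\Pi_QZ\|_{\gS^2}^2\gtrsim\ell^{2n}\dim Q=\kappa r .
\]

All $\gamma_z$ with $z\in\mathcal C$ lie within $C_0\ell$ of one geodesic segment $\gamma$ of bounded length. Put
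\[
W(x)=\min\big(1,\ 2C_0\ell/d(x,\gamma)\big)^N,
\]
so that $\|W\|_k^k\lesssim\ell^n$. Where $W<1$ we have $W^{-2}\lesssim(d(x,\gamma_z)/\ell)^{2N}$. Thus \eqref{beam} gives
\[
\|(W^{-1}-1)Z\|_{\gS^2}^2\lesssim r(\lambda\ell^2)^{-N}\le1 .
\]
It follows that $\Gamma=W^{-1}ZZ^*W^{-1}$ satisfies the hypotheses of \eqref{test}. Since $\Tr(\Gamma W\Pi_QW)=\|\Pi_QZ\|_{\gS^2}^2$, we obtain $\sigma_r(W\Pi_QW)\gtrsim\kappa$. Finally, $\|W\|_k^2\lesssim(r/\lambda^n)^{1/k}$ and $k=\alpha'$. \qed

\appendix

\section{Kernels of spectral multipliers}\label{appA}

We record the standard kernel formulas used above. In each case $\phi(-P-\lambda)$ is negligible, so $\phi(P-\lambda)$ may be replaced by $2\int\hat\phi(t)e^{-it\lambda}\cos(tP)\,dt$.

\subsection{Short times}
Let $\ell\ge\lambda^{-1/10}$. Suppose that $\hat\phi$ is supported in $\ell\le|t|\le\eps_0$ and that $|\partial^i\hat\phi|\lesssim_i\ell^{-i}$. Then, up to a negligible kernel,
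\begin{equation}\label{Had}
\phi(P-\lambda)(x,y)=\lambda^{n/2}\sum_\pm e^{\mp i\lambda d(x,y)}b_\pm(x,y),\qquad|\partial^\mu b_\pm|\lesssim\ell^{-n/2-|\mu|},
\end{equation}
with $b_\pm$ supported in $\ell/2\le d\le2\eps_0$. For fixed $\ell$ this is \cite[Lem.~5.1.3]{So}. In general, split $\hat\phi$ into dyadic pieces $|t|\approx\tau\eps_0$, and apply that case to the metric $\tau^{-2}g$ at frequency $\tau\lambda$. The constants are uniform in $\tau$, because the Hadamard parametrix for $\cos(tP)$ is local and the dilated metrics have uniformly bounded geometry.

\subsection{Long times}
Assume nonpositive curvature. On the universal cover, write the volume element in polar coordinates about $\tilde x$ as $\Theta(\tilde x,\cdot)\,dt\,du$, where $du$ is the measure on the unit sphere. Let $\hat\phi$ be supported in $[m-2,m+2]$, $|m|\ge4$, with uniformly bounded derivatives. Fix a lift $\tilde x$ of $x$. Then
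\begin{equation}\label{Ber}
\phi(P-\lambda)(x,y)=c_\pm\lambda^{n/2}\sum_{\tilde y}\frac{\hat\phi(\pm d(\tilde x,\tilde y))}{\Theta(\tilde x,\tilde y)^{1/2}}\,e^{\mp i\lambda d(\tilde x,\tilde y)}+O\big(e^{C|m|}\lambda^{(n-1)/2}\big),
\end{equation}
where $\tilde y$ runs over the lifts of $y$ and $\pm$ is the sign of $m$. There are $O(e^{C|m|})$ terms, and their phases and amplitudes have $C^2$ norm $O(e^{C|m|})$. This is the leading term of the Hadamard parametrix on the cover, with B\'erard's bounds for the coefficients and the remainder; see \cite{Be} and \cite[\S3.6]{SoH}.

\subsection{Directional cutoffs}
Write $h(\xi)=\int\check h(w)e^{-iw\cdot\xi}dw$. Then
\begin{equation}\label{mult}
h(-i\nabla/\lambda)(e^{i\lambda\psi}b)(x)=e^{i\lambda\psi(x)}\int\check h(w)e^{-iw\cdot\nabla\psi(x)}\Big[e^{i\lambda\psi_2(x,w/\lambda)}b(x-w/\lambda)\Big]dw,
\end{equation}
where $\psi_2(x,u)=\psi(x-u)-\psi(x)+u\cdot\nabla\psi(x)$. For $h=h_\omega$ we have $|\check h(w)|\lesssim_L\theta^n(1+\theta|w|)^{-L}$. Taylor expansion of the bracket at $w=0$ produces terms containing $(\partial^\mu h)(\nabla\psi(x))$. The first is $h(\nabla\psi)b$.

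For the kernels \eqref{Had}, each order gains a factor $(\lambda\ell\theta^2)^{-1/2}$. So applying $A_\omega$, on one side or both, preserves the form \eqref{Had} up to a negligible kernel. The new amplitudes are supported where $\mp\nabla_xd\in\supp h_\omega$, and each derivative costs $(\theta\ell)^{-1}$. Taking $h=\sum h_\omega$ shows that $\sum S_\omega-\chi_\lambda$ is negligible on $U$.

\section{Sums over geodesics in negative curvature}\label{appB}

\subsection{Bounded distortion}
The following fact is classical in hyperbolic dynamics. We include a proof.

\begin{lemma}\label{dist}
In negative curvature, $\partial_t\log\Theta\ge c>0$ along rays from $\tilde x$. Moreover, $|\nabla_z\log\Theta(\tilde x,z)|\le C$ when $d(\tilde x,z)\ge1$.
\end{lemma}

\begin{proof}
Let $\mathsf A(\tau)$ be the shape operator of the spheres about $\tilde x$, written in a parallel frame along a ray. It solves $\mathsf A'+\mathsf A^2+\mathsf R=0$, where $\mathsf R$ is the curvature matrix, and $\partial_\tau\log\Theta=\Tr\mathsf A$. By comparison, $c\coth(c\tau)\le\mathsf A\le C\coth(C\tau)$. This settles the radial derivative.

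Now rotate the ray and its frame about $\tilde x$, with a Jacobi field $Y$ normalized by $|Y(t)|=1$, where $t\ge1$. Since $Y'=\mathsf AY$, we have $|Y(\tau)|+|Y'(\tau)|\lesssim e^{-c(t-\tau)}$ on $[0,t]$. The covariant derivative of the frame in the rotation parameter is $O(|Y'(0)|+\int_0^\tau|Y|)$. Denoting the parameter derivative by a dot, we get $\|\dot{\mathsf R}(\tau)\|\lesssim e^{-c(t-\tau)}$. Furthermore,
\[
\dot{\mathsf A}'+\mathsf A\dot{\mathsf A}+\dot{\mathsf A}\mathsf A=-\dot{\mathsf R},\qquad\dot{\mathsf A}(0)=0 .
\]
As $\mathsf A\ge0$, it follows that $\|\dot{\mathsf A}(\tau)\|\lesssim\int_0^\tau\|\dot{\mathsf R}\|\lesssim e^{-c(t-\tau)}$. The angular derivative of $\log\Theta$ is therefore $\int_0^t\Tr\dot{\mathsf A}=O(1)$.
\end{proof}

\subsection{Proof of Lemma \ref{sums}}
Balls of a small fixed radius about the lifts $\tilde y$ are disjoint. By Lemma \ref{dist}, $\Theta(\tilde x,\tilde y)^{-1}$ is comparable to the $dt\,du$ measure of the ball about $\tilde y$. Seen from $\tilde x$, that ball subtends an angle $O(e^{-cd(\tilde x,\tilde y)})$. Summing over the lifts with $|d(\tilde x,\tilde y)-|m||\le2$, we obtain
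\begin{equation}\label{count}
\sum\Theta(\tilde x,\tilde y)^{-1}\lesssim1,\qquad{\sum}^H\Theta(\tilde x,\tilde y)^{-1}\lesssim\theta^{1/N}+e^{-c|m|}\lesssim e^{-c|m|}.
\end{equation}
The second sum is restricted to those lifts for which $\nabla_xd(\tilde x,\tilde y)$ lies within $O(\theta^{1/N})$ of $H$.

Apply \eqref{mult} in both variables to \eqref{Ber}, keeping only the first term. This gives
\[
\lambda^{-n/2}\big|A_\omega K_m(A'_{\omega'})^*(x,y)\big|\lesssim\sum_{\tilde y\in\mathcal Y(m,\omega,\omega')}\Theta(\tilde x,\tilde y)^{-1/2}+\theta^{-C}e^{CT}\lambda^{-1/2}.
\]
Here $\mathcal Y(m,\omega,\omega')$ consists of the lifts with $|d-|m||\le2$, $\mp\nabla_xd\in\supp h_\omega$ and $\pm\nabla_yd\in\supp h_{\omega'}$. The error term contributes $O(\lambda^{-1/2})$ to either quantity in the lemma. Each lift belongs to $O(1)$ of the sets $\mathcal Y$.

Fix $\omega$, $\omega'$ and the sign of $m$. The lifts in $\bigcup_m\mathcal Y(m,\omega,\omega')$ lie within distance $C\theta e^{CT}\le1$ of a single ray from $\tilde x$. So there are $O(1)$ of them per unit length. By Lemma \ref{dist}, their weights $\Theta^{-1/2}$ decrease geometrically along the ray, up to a constant. Hence
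\[
\Big(\sum\Theta^{-1/2}\Big)^2\lesssim\sum\Theta^{-1}
\]
over any subset of these lifts. Summing over $\omega,\omega'$ and using \eqref{count}, we obtain
\[
\cN(K_m,\Omega_H)\lesssim e^{-c|m|},\qquad\cN(G,\Omega)\lesssim T^{-2}\sum_{|m|\le T+1}1\lesssim T^{-1}.
\]
This proves the lemma. \qed

\end{document}
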